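# Multiparticle localization on continuous space via Wegner's estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Fauser and Warzel on fractional moment localization for $n$ interacting particles in an alloy-type random potential on $\mathbb R^d$. It covers (sub)exponentially and polynomially decaying interactions, both at weak coupling and at the bottom of the spectrum. The only averaging tool is Wegner's argument in its crudest form. Eigenfunction correlators, the Helffer–Sjöstrand calculus and weak-$L^1$ bounds for dissipative operators are not needed. The proof also removes the Lifshitz-tail hypothesis and admits more particles in the polynomial case.

## 1. Introduction

Anderson localization can survive an interaction between a fixed number of particles. On the lattice this was shown by Chulaevsky and Suhov [CS] with multiscale analysis, and by Aizenman and Warzel [AW] with fractional moments. Fauser and Warzel [FW] carried the second method over to continuous space and to interactions of infinite range.

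Their proof is long for two reasons. Its a priori and resampling bounds rest on the weak-$L^1$ theory of dissipative operators from [AENSS], combined with Hilbert–Schmidt commutator expansions. Moreover, its induction on the particle number passes from resolvents to eigenfunction correlators and back, and the way back requires a Helffer–Sjöstrand calculus with Gevrey-type cutoffs.

The purpose of this paper is to replace this machinery by three observations.

1. At length scale $L$ it suffices to treat volumes polynomial in $L$ and energies with $\operatorname{Im}z\ge e^{-L}$, and powers of $L$ are harmless. In this range Wegner's argument bounds even the *first* conditional moment of the resolvent. Resampling then reduces to a resolvent identity.
2. Off the real axis the resolvent is Lipschitz in the energy. A union bound therefore makes a fixed-energy estimate simultaneous in the energy, which is all that non-interacting subclusters require.
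3. Arbitrary volumes are reached at the end by a telescoping sum, so no a priori bound has to be uniform in the volume.

Section 2 contains two lemmas on finite-volume resolvents. The induction on the particle number is carried out in Section 3, and the Wegner estimate is proved in the appendix. The only results quoted without proof are Rellich's theorem on analytic eigenvalues and the Feynman–Kac formula with its standard consequences.

### 1.1. The model

On $L^2(\mathbb R^{dn})$, with configurations written as $\mathbf x=(x_1,\dots,x_n)$, consider
$$
H^{(n)}=-\Delta+\sum_{j}V_0(x_j)+\alpha_W\sum_{j<k}w(x_j-x_k)+V,
$$
where $\alpha_W\ge0$ and
$$
V=\sum_{\zeta\in\mathbb Z^d}\eta_\zeta N_\zeta,\qquad N_\zeta(\mathbf x)=\sum_jU(x_j-\zeta).
$$
Distances are taken in the maximum norm. The hypotheses are those of [FW].

- **(I)** $V_0$ is bounded and $\mathbb Z^d$-periodic.
- **(II)** $U\ge0$ is bounded, vanishes for $|x|>r_U$, and satisfies $\inf_x\sum_\zeta U(x-\zeta)>0$.
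- **(III)** The couplings $\eta_\zeta$ are i.i.d. with a bounded, compactly supported density $\rho$, and $\inf\operatorname{supp}\rho=0$.
- **(IV)** $|w(x)|\le w_b(|x|)$ for a decreasing function $w_b(r)\le C(1+r)^{-1}$.

The almost sure infimum $E_0^{(n)}$ of the spectrum satisfies
$$
E_0^{(n)}=\inf\sigma(H^{(n)}-V),\qquad E_0^{(n)}\le E_0^{(k)}+E_0^{(n-k)}. \tag{1.1}
$$
The identity holds because $V\geq 0$, while a compactly supported trial function almost surely has diagonal lattice translates on whose support $V$ is arbitrarily small. For the inequality, take a product of two trial functions and move the factors apart.

We write $\Lambda_r(x)\subset\mathbb R^d$ for the open cube of radius $r$ around $x$, and $\chi_{\mathbf x}$ for the indicator function of the open cube of radius $1/2$ around $\mathbf x$. Further, $\operatorname{diam}\mathbf x=\max_{j,k}|x_j-x_k|$ and
$$
\operatorname{dist}_H(\mathbf x,\mathbf y)=\max\Big\{\max_j\min_k|x_j-y_k|,\ \max_k\min_j|x_j-y_k|\Big\}\le|\mathbf x-\mathbf y|.
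$$
For open $\Omega\subset\mathbb R^d$, the Dirichlet restriction of $H^{(n)}$ to $\Omega^n$ is $H^{(n)}_{\Omega^n}$.

### 1.2. Main results

**Definition 1.1** ([FW]). We call a bounded interval $I$ a *regime of $n$-particle fractional moment localization of order* $\gamma\in(0,1]$ if, for some $s\in(0,1)$ and $C,\mu>0$,
$$
\mathbb E\,\|\chi_{\mathbf x}(H^{(n)}_{\Omega^n}-z)^{-1}\chi_{\mathbf y}\|^s\le Ce^{-\mu\operatorname{dist}_H(\mathbf x,\mathbf y)^\gamma} \tag{1.2}
$$
holds for all $\mathbf x,\mathbf y$, all bounded open $\Omega$, and all $z$ with $\operatorname{Re}z\in I$ and $0<|\operatorname{Im}z|<1$.

#### Case 1: (Sub)exponential decay

**Theorem 1.2.** *Assume (I)–(IV) and $w_b(r)\le c_we^{-\mu_wr^{\gamma_w}}$ with $\mu_w>0$ and $\gamma_w\in(0,1]$. Then $[E_0^{(n)},E_0^{(n)}+h]$ is a regime of $n$-particle fractional moment localization of order $\gamma_w$ in each of the following situations.*

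*(i) The interval $[E_0^{(1)},E_0^{(1)}+h]$ is a regime of one-particle fractional moment localization of some order, and $\alpha_W\in[0,\alpha_0^{(n)}]$ with a sufficiently small $\alpha_0^{(n)}>0$.*

*(ii) The coupling $\alpha_W\ge0$ is arbitrary, and $h>0$ is sufficiently small.*

#### Case 2: Polynomial decay

**Theorem 1.3.** *Assume (I)–(IV) and $w_b(r)\le c_wr^{-p_w}$ with $p_w>8d(n+2)$. Then, in each of the situations (i) and (ii), $[E_0^{(n)},E_0^{(n)}+h]$ is a regime of $n$-particle fractional moment localization of order $1/n$.*

These statements contain both main theorems of [FW, Sec. 1.2], which differ from them as follows.

- In (i), their $n$-particle interval is strictly shorter than the one-particle interval.
- In (ii), they additionally assume a Lifshitz-tail bound on finite-volume ground state energies.
- In Case 2, they require $p_w>48dn-8d$, which implies our condition. From one-particle order $\beta$ they obtain the order $\beta/(1+(n-1)\beta)\le1/n$.

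The bound (1.2) in turn implies spectral and dynamical localization [FW, Sec. 2]. That implication is neither used nor reproved here.

### 1.3. Comparison with existing results

To our knowledge, [FW] contains the only earlier proof of (1.2) in this generality. Chulaevsky's simplified account of the fractional moment approach [Ch1] treats two particles on the lattice. The multiscale proofs on continuous space [CBS, KN, Ch2] assume non-negative interactions. Their bounds in expectation are at best subexponential, and they do not cover polynomial decay of $w$.

We keep the skeleton of [AW] and [FW]. The induction on $n$, the distinction between clustered and split configurations, and the quadratic rescaling inequality are from [AW], which builds on [ASFH]. The use of an intermediate length for polynomial interactions is from [FW], as is the idea of a locally averaged Wegner estimate in this setting. Resampling is from [AENSS].

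The replacement arguments also have precedents. Diagonalizing one subcluster is standard in multiscale analysis [CS]. A Wegner estimate connects real and complex energies in [GK], and Lipschitz continuity in the energy upgrades fixed-energy bounds in [ETV]. Initial estimates based on a relatively dense set of large couplings appear in [BK, ST]. For lifting the bottom of the spectrum by semigroup methods, see [SS].

## 2. Fractional moments in finite volume

From now on
$$
s=\tfrac14,\qquad R=2r_U+2,\qquad L\ge2,\qquad z=E+i\varepsilon,\quad 0<\varepsilon<1,\quad E\le E_*,
$$
with $E_*$ fixed. An open set $\Omega\subset\mathbb R^d$ has *size $L$* if it is covered by $n$ cubes of radius $2L$.

In this section $\Omega$ has size $4L$, and $H$ is $H^{(n)}_{\Omega^n}$, possibly with some pair interactions deleted. Its resolvent $G=G(z)$ is extended by zero to $L^2(\mathbb R^{dn})$. The constants $C,c>0$ may change from line to line. They do not depend on $L$, $\Omega$, $z$ or the configurations, and they depend on $\alpha_W$ only through an upper bound. Constant prefactors are absorbed into $L^C$.

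Since $H$ commutes with complex conjugation, bounded real functions $a,b$ satisfy
$$
\|aG(z)b\|=\|aG(\bar z)b\|=\|bG(z)a\|. \tag{2.1}
$$
In particular, nothing is lost by taking $\varepsilon>0$. Covering $\Omega^n$ by unit cubes gives, for measurable $S\subset\mathbb R^{dn}$,
$$
\mathbb E\|\chi_{\mathbf x}G1_S\|^s\le CL^{dn}\sup_{\operatorname{dist}(\mathbf u,S)\le1/2}\mathbb E\|\chi_{\mathbf x}G\chi_{\mathbf u}\|^s. \tag{2.2}
$$

For $\mathcal I\subset\mathbb Z^d$ let $N_{\mathcal I}=\sum_{\zeta\in\mathcal I}N_\zeta$. By (II), $0\le N_{\mathcal I}\le C$, and $N_{\mathcal I}(\mathbf u)\ge c$ whenever $\mathcal I$ contains all sites within distance $r_U$ of some particle of $\mathbf u$. We write $\mathbb E_{\mathcal I}$ for the average over the couplings in $\mathcal I$, the others being fixed.

**Lemma 2.1.** *Let $Z=1+\operatorname{dist}(E,\sigma(H))^{-1}$, so that $Z\ge1+\|G\|$. Then*

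*(a) $\mathbb E\,Z^{3/4}\le L^C$;*

*(b) $\mathbb E_{\mathcal I}\|N_{\mathcal I}^{1/2}GN_{\mathcal I}^{1/2}\|\le CL^{dn+d+1}$ for every $\mathcal I$, provided $\varepsilon\ge e^{-L}$.*

*Proof.* By Lemma A.1, every bounded measurable $f\ge0$ supported in $[E-1,E+1]$ satisfies
$$
\mathbb E_{\mathcal I}\operatorname{Tr}\big(N_{\mathcal I}f(H)\big)\le CL^{dn+d}\int f .
$$
Take $\mathcal I=\mathbb Z^d$ and $f=1_{[E-2/t,E+2/t]}$ with $t\ge2$. This gives $\mathbb P(Z>t)\le CL^{dn+d}/t$, and (a) follows.

For (b) take $f(\lambda)=|\lambda-z|^{-1}1_{|\lambda-E|\le1}$. Then $|G|\le1+f(H)$, so
$$
\|N_{\mathcal I}^{1/2}GN_{\mathcal I}^{1/2}\|\le\|N_{\mathcal I}^{1/2}|G|N_{\mathcal I}^{1/2}\|\le C+\operatorname{Tr}\big(N_{\mathcal I}f(H)\big).
$$
It remains to note that $\int f\le2+2\ln(1/\varepsilon)\le3L$. ∎

We record two consequences of (a). For $\varepsilon\le\delta$ we have $\|G(E+i\varepsilon)-G(E+i\delta)\|\le\delta Z^2$, and hence
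$$
\mathbb E\|G(E+i\varepsilon)-G(E+i\delta)\|^s\le L^C\delta^s. \tag{2.3}
$$
If $G'$ is a second resolvent of the same kind and $0\le X\le\|G'\|$, then by the Cauchy–Schwarz inequality
$$
\mathbb E\big[X^s(1+\|G\|)^s\big]\le(\mathbb EX^s)^{1/2}\,\mathbb E\big[\|G'\|^sZ^{2s}\big]^{1/2}\le L^C(\mathbb EX^s)^{1/2}. \tag{2.4}
$$

The second lemma is the usual geometric resolvent inequality, except that the couplings near the cut may be changed.

**Lemma 2.2.** *Let $O\subset\mathbb R^d$ be bounded and open, with $\operatorname{dist}(x_j,O^c)\ge2$ for all $j$. Put*
$$
\mathcal I=\{\zeta:\operatorname{dist}(\zeta,\partial O)\le r_U+1\},\qquad \Xi=\{N_{\mathcal I}>0\}.
$$
*Let $\widehat V$ arise from $V$ by giving the couplings in $\mathcal I$ arbitrary values in $\operatorname{supp}\rho$. Let $\widehat G=(\widehat H-z)^{-1}$ be the corresponding resolvent on $(\Omega\cap O)^n$. Then, for all $f\in L^2(\mathbb R^{dn})$,*
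$$
\|\chi_{\mathbf x}(G-\widehat G)f\|\le C\,\|\chi_{\mathbf x}\widehat G1_\Xi\|\,\big(\|N_{\mathcal I}^{1/2}Gf\|+\|1_{O^n}f\|\big).
$$

Note that every $\mathbf u$ with $\operatorname{dist}(\mathbf u,\Xi)\le1/2$ has a particle within distance $R$ of $\partial O$.

*Proof.* Let $D(\mathbf u)=\min_j\operatorname{dist}(u_j,O^c)$ and $\Gamma=\{0<D<1\}$, so that $N_{\mathcal I}\ge c$ on $\Gamma$. Mollify the indicator functions of $\{D>\frac12\}$ and $\{\frac14<D<\frac34\}$ on the scale $\frac18$. This gives $\xi\in C_c^\infty(O^n)$ and $\theta\in C_c^\infty(\Gamma)$, with derivative bounds independent of $O$, such that $\xi=1$ on $O^n\setminus\Gamma$ and $\theta=1$ on $\operatorname{supp}\nabla\xi$.

Let $\psi=Gf$. Testing $(H-z)\psi=f$ against $\theta^2\psi$ and taking real parts gives
$$
\|\theta\nabla\psi\|^2\le\|\theta\psi\|\|\theta f\|+2\|\psi\nabla\theta\|\|\theta\nabla\psi\|+C\|\theta\psi\|^2.
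$$
Hence $\|\theta\nabla\psi\|\le C(\|1_\Gamma\psi\|+\|1_\Gamma f\|)$.

The function $\xi\psi$ lies in $H^1_0((\Omega\cap O)^n)$ and solves $(\widehat H-z)\xi\psi=f+g$ there, where
$$
g=(\xi-1)f-2\nabla\xi\cdot\nabla\psi-(\Delta\xi)\psi+(\widehat V-V)\xi\psi .
$$
Thus $\chi_{\mathbf x}(G-\widehat G)f=\chi_{\mathbf x}\widehat Gg$. Since $|\widehat V-V|\le CN_{\mathcal I}$, the function $g$ vanishes outside $\Xi$ and satisfies $\|g\|\le C(\|N_{\mathcal I}^{1/2}\psi\|+\|1_{O^n}f\|)$. ∎

## 3. Proof of multiparticle localization

Let $h>0$ and $I^{(k)}=[E_0^{(k)},E_0^{(k)}+h]$. Put $\gamma_1=1$. For $k\ge2$ put $\gamma_k=\gamma_w$ in Case 1 and $\gamma_k=1/k$ in Case 2. The statement to be proved by induction is

> **Loc($k$):** the bound (1.2) holds for $k$ particles on $I^{(k)}$, with $s=1/4$ and $\gamma=\gamma_k$.

Constants may now also depend on the constants in the localization bounds that are assumed. Otherwise they depend on $h$ and $\alpha_W$ only through upper bounds, except in Theorem 3.6(ii), where $\alpha_W$ is fixed. A single particle has no interaction, and we count $n=1$ under Case 1.

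### 3.1. Non-interacting subclusters

Let $J,K$ be non-empty sets that partition $\{1,\dots,n\}$, and write $\mathbf x_J=(x_j)_{j\in J}$. Deleting the interaction between $J$ and $K$ from $H^{(n)}_{\Omega^n}$ leaves
$$
H^{(J,K)}=H^{(k)}_{\Omega^k}\otimes1+1\otimes H^{(n-k)}_{\Omega^{n-k}},\qquad k=\#J.
$$
We denote its resolvent by $G^{(J,K)}$.

**Theorem 3.1.** *Assume Loc($k$). If $\Omega$ has size $4L$ and $E\le E_0^{(n)}+h$, then*
$$
\mathbb E\|\chi_{\mathbf x}G^{(J,K)}(z)\chi_{\mathbf y}\|^s\le L^Ce^{-c\operatorname{dist}_H(\mathbf x_J,\mathbf y_J)^{\gamma_k}}.
$$

*Proof.* With $\mu$ from Loc($k$), set
$$
\phi(z')=\|\chi_{\mathbf x_J}(H^{(k)}_{\Omega^k}-z')^{-1}\chi_{\mathbf y_J}\|,\qquad
\delta=\tfrac12e^{-\frac\mu4\operatorname{dist}_H(\mathbf x_J,\mathbf y_J)^{\gamma_k}}.
$$
Then $\mathbb E\,\phi(z')^s\le C\delta^4$ for $\operatorname{Re}z'\in I^{(k)}$ and $0<\operatorname{Im}z'<1$. By (2.3) we may assume $\varepsilon\ge\delta$. Diagonalize $H^{(n-k)}_{\Omega^{n-k}}$, whose eigenvalues are at least $E_0^{(n-k)}$. By (1.1),
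$$
\|\chi_{\mathbf x}G^{(J,K)}(z)\chi_{\mathbf y}\|\le\sup_{E'\le E_0^{(k)}+h}\phi(E'+i\varepsilon).
$$

The function $E'\mapsto\phi(E'+i\varepsilon)$ has Lipschitz constant at most $\delta^{-2}$. Its supremum over $I^{(k)}$ therefore exceeds its maximum over a grid of mesh $\delta^3$ by at most $\delta$. Summing over the grid,
$$
\mathbb E\sup_{E'\in I^{(k)}}\phi(E'+i\varepsilon)^s\le\delta^s+C\delta^{-3}\delta^4\le C\delta^s .
$$

It remains to treat $E'\le E_0^{(k)}$. By Lemma 2.1(a), almost surely $E_0^{(k)}<\inf\sigma(H^{(k)}_{\Omega^k})$. For $\operatorname{Re}z'\le E_0^{(k)}$ the resolvent is then $\int_0^\infty e^{tz'}\exp(-tH^{(k)}_{\Omega^k})\,dt$. The semigroup has a non-negative kernel, so $\phi(z')\le\phi(E_0^{(k)})$. Finally, $\mathbb E\,\phi(E_0^{(k)})^s\le C\delta^4$ by Fatou's lemma. ∎

No independence of the two subclusters was used. The theorem therefore also serves for the initial estimate at weak coupling.

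### 3.2. A rescaling inequality

From here on $G$ is the resolvent of $H^{(n)}_{\Omega^n}$, and
$$
M(\mathbf x,\mathbf y)=\mathbb E\|\chi_{\mathbf x}G(z)\chi_{\mathbf y}\|^s=M(\mathbf y,\mathbf x).
$$
We call $\mathbf x,\mathbf y$ *$L$-separated* if
$$
\operatorname{dist}_H(\mathbf x,\mathbf y)\ge\tfrac34L\qquad\text{and}\qquad\max_{j,k}|x_j-y_k|\ge L.
$$
Having two conditions avoids losing the diameter of a cluster at each scale, which matters for order $1$. Let $B(L)$ be the supremum of $M(\mathbf x,\mathbf y)$ over all $L$-separated pairs, all $\Omega$ of size $L$, all $E\in I^{(n)}$ and all $\varepsilon\in(0,1)$.

**Theorem 3.2.** *Assume Loc($k$) for all $k<n$. Let $L^+=2L+4R$ in Case 1 and $L^+=4L$ in Case 2. There are $C_0,c_0>0$ such that, for all large $L$,*
$$
B(L^+)\le L^{C_0}\big(B(L)^2+e^{-c_0L^{\gamma_n}}\big).
$$

Before proving this, we show that it reduces localization to an estimate at one scale.

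**Corollary 3.3.** *Under the same assumption there are $q$ and $L_*$ with the following property. If $B(L_0)\le L_0^{-q}$ for one $L_0\ge L_*$, then Loc($n$) holds, with constants that depend in addition only on $L_0$.*

*Proof.* Write $\gamma=\gamma_n$ and $L_{m+1}=L_m^+$. Let $\lambda=2^\gamma$ in Case 1 and $\lambda=4^\gamma$ in Case 2. Then $1<\lambda\le2$, and for large $L_*$ we have
$$
L_{m+1}\le4L_m,\qquad \lambda^mL_0^\gamma\le L_m^\gamma\le\lambda^m(2L_0)^\gamma.
$$
The numbers $a_m=L_m^{C_0+1}B(L_m)$ satisfy, again for large $L_*$,
$$
a_{m+1}\le4^{C_0+1}\big(L_m^{-1}a_m^2+L_m^{2C_0+1}e^{-c_0L_m^\gamma}\big)\le\tfrac12a_m^2+\tfrac12e^{-2\lambda^m}.
$$
With $q=C_0+2$ we have $a_0\le e^{-1}$. By induction $a_m\le e^{-\lambda^m}$, and so $B(L_m)\le e^{-(L_m/(2L_0))^\gamma}$.

Now let $\Omega$ be any bounded open set, and let $r=\operatorname{dist}_H(\mathbf x,\mathbf y)$. By symmetry we may assume that some $y_k$ has distance at least $r$ from all $x_j$. Let $O_m=\bigcup_j\Lambda_{L_m+R}(x_j)$, and let $G_m$ be the resolvent on $(\Omega\cap O_m)^n$. The set $\Omega\cap O_m$ has size $L_m$, and $G_m=G$ for large $m$.

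Apply Lemma 2.2 to $G_{m+1}$, with $O=O_m$ and unchanged couplings:
$$
\|\chi_{\mathbf x}(G_{m+1}-G_m)\|\le C\|\chi_{\mathbf x}G_m1_\Xi\|\,(1+\|G_{m+1}\|).
$$
A configuration with a particle within distance $R$ of $\partial O_m$ is $L_m$-separated from $\mathbf x$. Hence (2.4) and (2.2) give
$$
\mathbb E\|\chi_{\mathbf x}(G_{m+1}-G_m)\|^s\le L_m^CB(L_m)^{1/2}.
$$
Summing over $m\ge m_0$, we obtain for every $m_0$
$$
M(\mathbf x,\mathbf y)\le\mathbb E\|\chi_{\mathbf x}G_{m_0}\chi_{\mathbf y}\|^s+Ce^{-cL_{m_0}^\gamma}.
$$
If $r<L_0+R+1$, take $m_0=0$ and bound the first term by Lemma 2.1(a). Otherwise take the largest $m_0$ with $L_{m_0}+R+1\le r$. Then $G_{m_0}\chi_{\mathbf y}=0$ and $L_{m_0}\ge r/5$. In both cases (1.2) follows. ∎

### 3.3. Proof of Theorem 3.2

In the next two lemmas $L$ is large, $\Omega$ has size $4L$, $E\in I^{(n)}$ and $\varepsilon\ge e^{-L}$. To *resample* a set of couplings means to replace them by independent copies. Expectations include these copies.

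The first lemma treats two clustered configurations.

**Lemma 3.4.** *If $\operatorname{diam}\mathbf x,\operatorname{diam}\mathbf y\le L/4$ and $|x_j-y_k|\ge2L+4R$ for some $j,k$, then*
$$
M(\mathbf x,\mathbf y)\le L^CB(L)^2.
$$

*Proof.* The cubes $O=\Lambda_{L+R}(x_j)$ and $O'=\Lambda_{L+R}(y_k)$ are at distance at least $2R$. Let $\mathcal I,\Xi,\widehat G$ and $\mathcal I',\Xi',\widehat G'$ be the associated objects of Lemma 2.2, with the couplings in $\mathcal I$ and $\mathcal I'$, respectively, resampled. Put
$$
X=\|\chi_{\mathbf x}\widehat G1_\Xi\|,\qquad X'=\|\chi_{\mathbf y}\widehat G'1_{\Xi'}\|,\qquad N=N_{\mathcal I\cup\mathcal I'}.
$$
The function $\chi_{\mathbf y}$ vanishes on $O^n$, and $N_{\mathcal I}$ vanishes on $(O')^n$. Two applications of Lemma 2.2, together with (2.1), therefore give
$$
\|\chi_{\mathbf x}G\chi_{\mathbf y}\|\le CX\,\|\chi_{\mathbf y}GN_{\mathcal I}^{1/2}\|\le CXX'\,\|N^{1/2}GN^{1/2}\|.
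$$
The variables $X$ and $X'$ involve only sites within distance $r_U$ of $O$ and $O'$, respectively. So they are independent, and neither depends on the original couplings in $\mathcal I\cup\mathcal I'$. Averaging over those couplings first, Lemma 2.1(b) yields
$$
M(\mathbf x,\mathbf y)\le L^C\,\mathbb E[X^s]\,\mathbb E[(X')^s].
$$

A particle within distance $R$ of $\partial O$ is at distance at least $L$ from $x_j$, and at least $3L/4$ from every particle of $\mathbf x$. A configuration containing it is thus $L$-separated from $\mathbf x$. Since $\Omega\cap O$ has size $L$, (2.2) gives $\mathbb E[X^s]\le CL^{dn}B(L)$. The same bound holds for $X'$. ∎

The second lemma treats a split configuration. Its factor $L^{2dn}$ is the only power of $L$ whose value matters.

**Lemma 3.5.** *Let $n\ge2$, and assume Loc($k$) for all $k<n$. Let $R\le\ell\le L$, $\operatorname{diam}\mathbf x\ge3n\ell$ and $\operatorname{dist}_H(\mathbf x,\mathbf y)\ge2\ell$. Then, for each $i$,*
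$$
M(\mathbf x,\mathbf y)\le L^Ce^{-c\ell^{\gamma_{n-1}}}+CL^{2dn}w_b(\ell)^s\sup_{\mathbf u}M(\mathbf u,\mathbf y),
$$
*where $\mathbf u$ runs over the configurations with a particle within distance $\ell+R$ of $x_i$.*

*Proof.* Join two particles of $\mathbf x$ if their distance is less than $3\ell$. The resulting graph is disconnected, so there is a partition $J,K$ with $|x_j-x_k|\ge3\ell$ for all $j\in J$ and $k\in K$. Put $G'=G^{(J,K)}$, $W'=H^{(n)}_{\Omega^n}-H^{(J,K)}$ and
$$
S=\{\mathbf u:\operatorname{dist}_H(\mathbf x_J,\mathbf u_J)<\ell,\ \operatorname{dist}_H(\mathbf x_K,\mathbf u_K)<\ell\}.
$$
Let $\mathcal I=\{\zeta:|\zeta-x_i|\le\ell+r_U\}$ and $N=N_{\mathcal I}$. We have $\chi_{\mathbf x}\le1_S$ and $1_S\chi_{\mathbf y}=0$. On $S$ we have $|W'|\le Cw_b(\ell)$ and $N\ge c$.

Inserting $1_{S^c}+1_S$ after $G'$ in the identity $G=G'(1-W'G)$ gives
$$
\|\chi_{\mathbf x}G\chi_{\mathbf y}\|\le C\|\chi_{\mathbf x}G'1_{S^c}\|(1+\|G\|)+Cw_b(\ell)\,Y'\,\|N^{1/2}G\chi_{\mathbf y}\|,
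$$
where $Y'=\|N^{1/2}G'N^{1/2}\|$. The $s$-th moment of the first term is at most $L^Ce^{-c\ell^{\gamma_{n-1}}}$. This follows from (2.4), (2.2) and Theorem 3.1, applied to $J$ or to $K$.

For the second term, resample the couplings in $\mathcal I$, keeping the domain $\Omega^n$. Let $\widehat V$ and $\widehat G$ be the new potential and resolvent. From $G=\widehat G+G(\widehat V-V)\widehat G$ and $|\widehat V-V|\le CN$ we get
$$
\|N^{1/2}G\chi_{\mathbf y}\|\le(1+CY)\,\|N^{1/2}\widehat G\chi_{\mathbf y}\|,\qquad Y=\|N^{1/2}GN^{1/2}\|.
$$
By Hölder's inequality, Lemma 2.1(b) and $n\ge2$,
$$
\mathbb E_{\mathcal I}\big[(Y')^s(1+CY)^s\big]\le CL^{(dn+d+1)/2}\le CL^{dn}.
$$
The remaining factor $\|N^{1/2}\widehat G\chi_{\mathbf y}\|$ does not depend on the original couplings in $\mathcal I$. Since $\widehat G$ has the law of $G$, (2.1) and (2.2) bound its $s$-th moment by $CL^{dn}\sup_{\mathbf u}M(\mathbf u,\mathbf y)$. ∎

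*Proof of Theorem 3.2.* Fix $z$ with $E\in I^{(n)}$, and fix $\Omega$ of size $L^+\le4L$. By (2.3) we may assume $\varepsilon\ge e^{-L}$. By Lemma 2.1(a), $M\le L^C$ for all pairs of configurations.

*Case 1.* Let $\mathbf x,\mathbf y$ be $L^+$-separated. If both diameters are at most $L/4$, as always happens for $n=1$, use Lemma 3.4. Otherwise we may assume $\operatorname{diam}\mathbf x>L/4$. Then Lemma 3.5 with $\ell=L/(12n)$ gives $M(\mathbf x,\mathbf y)\le L^Ce^{-cL^{\gamma_w}}$.

*Case 2.* Choose $\ell=L^{1-1/n}$, so that $\ell^{\gamma_{n-1}}=L/\ell=L^{1/n}$. For $n\ge2$,
$$
\Big(1-\frac1n\Big)\frac{p_w}4>2d\,\frac{(n-1)(n+2)}n\ge2dn.
$$
Hence the factor $CL^{2dn}w_b(\ell)^s$ in Lemma 3.5 is at most $\frac12$ for large $L$. Let $F(r)$ be the supremum of $M(\mathbf x,\mathbf y)$ over $\operatorname{dist}_H(\mathbf x,\mathbf y)\ge r$. We claim that
$$
F(r)\le L^C\big(B(L)^2+e^{-cL^{1/n}}\big)+\tfrac12F(r-4n\ell)\qquad\text{for }r\ge2L+4R. \tag{3.1}
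$$
By symmetry, it suffices to bound $M(\mathbf x,\mathbf y)$ when $\min_k|x_i-y_k|\ge r$ for some $i$. There are three possibilities.

- If $\operatorname{diam}\mathbf x\ge3n\ell$, use Lemma 3.5 with this $i$. Each $\mathbf u$ that occurs satisfies $\operatorname{dist}_H(\mathbf u,\mathbf y)\ge r-\ell-R$.
- If $\operatorname{diam}\mathbf x<3n\ell\le\operatorname{diam}\mathbf y$, then $|x_j-y_k|\ge r-3n\ell$ for all $j,k$. Use Lemma 3.5 with $\mathbf x$ and $\mathbf y$ exchanged. Each $\mathbf u$ satisfies $\operatorname{dist}_H(\mathbf u,\mathbf x)\ge r-3n\ell-\ell-R\ge r-4n\ell$.
- If both diameters are less than $3n\ell$, which is at most $L/4$ for large $L$, use Lemma 3.4.

This proves (3.1). Starting from $r=3L$, it can be iterated $\lfloor(L-4R)/(4n\ell)\rfloor\ge cL^{1/n}$ times. Since $F\le L^C$, we get
$$
F(3L)\le L^C\big(B(L)^2+e^{-cL^{1/n}}\big).
$$
Every $4L$-separated pair has Hausdorff distance at least $3L$, so the theorem follows. ∎

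### 3.4. Initial length scale estimates

**Theorem 3.6.** *(i) Suppose that $I^{(1)}$ is a regime of one-particle fractional moment localization of order $\beta$. For $n=1$ we have $B(L)\le L^Ce^{-cL^\beta}$. For $n\ge2$, Loc(1) implies*
$$
B(L)\le L^C\big(e^{-cL}+\alpha_W^s\big).
$$

*(ii) Fix $\alpha_W\ge0$ and $q>0$. For all large $L$, the choice $h=1/L$ gives $B(L)\le L^{-q}$.*

*Proof.* Let $\Omega$ have size $L$, and let $\mathbf x,\mathbf y$ be $L$-separated. In particular $|\mathbf x-\mathbf y|\ge3L/4$.

(i) For $n=1$ only the exponent needs adjusting. By Jensen's inequality we may assume that (1.2) holds with an exponent $s_0\le s$. With $X=\|\chi_{\mathbf x}G\chi_{\mathbf y}\|$ we have $\mathbb EX^s\le(\mathbb EX^{s_0})^{1/2}(\mathbb EZ^{2s-s_0})^{1/2}$, and Lemma 2.1(a) gives the claim.

For $n\ge2$ let $G^0$ be the resolvent without interaction, and choose $j$ with $|x_j-y_j|\ge3L/4$. By (1.1), $E\le nE_0^{(1)}+h$. So Theorem 3.1 applies at zero coupling with $J=\{j\}$, and gives $\mathbb E\|\chi_{\mathbf x}G^0\chi_{\mathbf y}\|^s\le L^Ce^{-cL}$. Now use $\|G-G^0\|\le C\alpha_W\|G\|\|G^0\|$ and Lemma 2.1(a).

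(ii) Partition $\mathbb Z^d$ into cubic blocks of $m^d$ sites, with $m$ to be chosen. Write $H^{(n)}-V=-\Delta+\Phi$, where $\Phi$ is bounded. We first show that there is $c_m>0$ such that, whenever $\mathcal I$ meets every block,
$$
\inf\sigma(-\Delta+\Phi+tN_{\mathcal I})\ge E_0^{(n)}+c_mt\qquad(0\le t\le1). \tag{3.2}
$$
By the Feynman–Kac formula [Si], the kernel of $e^{\Delta-\Phi-tN_{\mathcal I}}$ is
$$
k_t(\mathbf u,\mathbf v)=p(\mathbf u,\mathbf v)\,\mathbf E\Big[e^{-\int_0^1\Phi(\mathbf b_\tau)\,d\tau-tT}\Big],\qquad T=\int_0^1N_{\mathcal I}(\mathbf b_\tau)\,d\tau\le C.
$$
Here $p$ is the kernel of $e^\Delta$, and $\mathbf E$ averages over the Brownian bridge $\mathbf b$ from $\mathbf u$ to $\mathbf v$.

For $\tau\in[\frac14,\frac34]$, the first particle of $\mathbf b_\tau$ is Gaussian with variance bounded above and below. Its mean is within distance $m$ of a site of $\mathcal I$. Since $\int U>0$, the average $\mathbf ET$ has a positive lower bound independent of $\mathbf u$, $\mathbf v$ and $\mathcal I$. Using $1-e^{-tT}\ge ctT$, we find
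$$
k_0-k_t\ge c\,e^{-2\|\Phi\|_\infty}\,t\,(\mathbf ET)\,k_0\ge c_mt\,k_0 .
$$
The kernels are non-negative, so $\|e^{\Delta-\Phi-tN_{\mathcal I}}\|\le(1-c_mt)\|e^{\Delta-\Phi}\|$. Together with (1.1), this proves (3.2).

Now take $t=L^{-1/2}$. At most $CL^d$ blocks contribute to $V$ on $\Omega^n$. Outside an event of probability at most $CL^d(\|\rho\|_\infty t)^{m^d}$, each of them contains a site with $\eta_\zeta\ge t$. In that case $V\ge tN_{\mathcal I}$ on $\Omega^n$ for a set $\mathcal I$ meeting every block. By (3.2), for large $L$,
$$
H^{(n)}_{\Omega^n}-E\ge c_mL^{-1/2}-L^{-1}\ge2L^{-1}.
$$

We conclude with the Combes–Thomas argument [CT]. Let $f$ be $\pm L^{-1/2}$ times a coordinate function on $\mathbb R^{dn}$. The real part of the quadratic form of $e^f(H^{(n)}_{\Omega^n}-z)e^{-f}$ is that of $H^{(n)}_{\Omega^n}-E-L^{-1}\ge L^{-1}$. Hence $\|e^fGe^{-f}\|\le L$. A suitable choice of coordinate and sign gives
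$$
\|\chi_{\mathbf x}G\chi_{\mathbf y}\|\le Le^{-(|\mathbf x-\mathbf y|-1)/\sqrt L}\le Le^{-\sqrt L/2}.
$$
On the exceptional event, use the Cauchy–Schwarz inequality and Lemma 2.1(a). Altogether,
$$
B(L)\le\big(Le^{-\sqrt L/2}\big)^s+L^C\big(\|\rho\|_\infty L^{-1/2}\big)^{m^d/2},
$$
with $C$ independent of $m$. Choose $m$ with $m^d/4>C+q$, and then take $L$ large. ∎

### 3.5. Proof of Theorems 1.2 and 1.3

We prove Loc($n$) by induction on $n$, for both cases at once. In Case 2, the condition on $p_w$ for $n$ particles implies the condition for fewer particles.

(i) Here $h$ is fixed. Theorem 3.6(i) and Corollary 3.3 give Loc(1), and we set $\alpha_0^{(1)}=1$. Suppose that Loc($k$) holds for all $k<n$, with constants uniform in $\alpha_W\in[0,\alpha_0^{(n-1)}]$. Then $q$ and $L_*$ in Corollary 3.3 can be chosen uniformly in this range.

By Theorem 3.6(i) we may choose first $L_0\ge L_*$, and then $\alpha_0^{(n)}\in(0,\alpha_0^{(n-1)}]$, so that $B(L_0)\le L_0^{-q}$ for all $\alpha_W\le\alpha_0^{(n)}$. Corollary 3.3 gives Loc($n$), again with uniform constants.

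(ii) Here $\alpha_W$ is fixed. Suppose that Loc($k$) holds for all $k<n$ with some interval length $h_0>0$. For $n=1$ this assumption is void and we take $h_0=1$. The bounds persist, with the same constants, for all $h\le h_0$. So $q$ and $L_*$ can be chosen independently of $h\le h_0$.

Take $L_0\ge\max\{L_*,1/h_0\}$ large enough for Theorem 3.6(ii), and put $h=1/L_0$. Corollary 3.3 gives Loc($n$). ∎

## Appendix A. An a priori estimate

The following bound is proved by Wegner's original argument [We]. Its poor dependence on the volume does no harm above.

**Lemma A.1.** *In the setting of Section 2, let $f\ge0$ be bounded, measurable and supported in $(-\infty,E_*+1]$. Then, for every $\mathcal I\subset\mathbb Z^d$,*
$$
\mathbb E_{\mathcal I}\operatorname{Tr}\big(N_{\mathcal I}f(H)\big)\le CL^{dn+d}\int f .
$$

*Proof.* Fix $\zeta\in\mathcal I$ and all couplings except $t=\eta_\zeta$. Then $H(t)=H(0)+tN_\zeta$, where $H(0)$ is self-adjoint with compact resolvent and $N_\zeta$ is bounded. By Rellich's theorem [Ka, Thm. VII.3.9], such a family has an orthonormal eigenbasis $\psi_l(t)$ with eigenvalues $E_l(t)$, all analytic in $t\in\mathbb R$. Differentiating the eigenvalue equation gives $E_l'=\langle\psi_l,N_\zeta\psi_l\rangle\ge0$.

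For $t\ge0$, only the branches with $E_l(0)\le E_*+1$ contribute to $f(H(t))$. The potential is bounded, and the Dirichlet heat kernel is dominated by the free one. So the number of these branches is at most
$$
C\operatorname{Tr}e^{\Delta_{\Omega^n}}\le C|\Omega|^n\le CL^{dn}.
$$
Substituting $\lambda=E_l(t)$ in each term, we obtain
$$
\int\rho(t)\operatorname{Tr}\big(N_\zeta f(H(t))\big)\,dt\le\|\rho\|_\infty\sum_l\int_0^\infty f(E_l(t))E_l'(t)\,dt\le CL^{dn}\int f .
$$
Now sum over the at most $CL^d$ sites $\zeta\in\mathcal I$ for which $N_\zeta$ does not vanish identically on $\Omega^n$. ∎

## References

[AENSS] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, G. Stolz, *Moment analysis for localization in random Schrödinger operators*, Invent. Math. 163 (2006).

[ASFH] M. Aizenman, J. H. Schenker, R. M. Friedrich, D. Hundertmark, *Finite-volume fractional-moment criteria for Anderson localization*, Commun. Math. Phys. 224 (2001).

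[AW] M. Aizenman, S. Warzel, *Localization bounds for multiparticle systems*, Commun. Math. Phys. 290 (2009).

[BK] J. Bourgain, C. Kenig, *On localization in the continuous Anderson–Bernoulli model in higher dimension*, Invent. Math. 161 (2005).

[Ch1] V. Chulaevsky, *Comprehensive proofs of localization in Anderson models with interaction. I. Two-particle localization estimates*, arXiv:1410.1079.

[Ch2] V. Chulaevsky, *Efficient localization bounds in a continuous multi-particle Anderson model with long-range interaction*, arXiv:1407.4671; see also arXiv:1408.4646.

[CBS] V. Chulaevsky, A. Boutet de Monvel, Y. Suhov, *Dynamical localization for a multi-particle model with an alloy-type external random potential*, Nonlinearity 24 (2011).

[CS] V. Chulaevsky, Y. Suhov, *Multi-particle Anderson localisation: induction on the number of particles*, Math. Phys. Anal. Geom. 12 (2009).

[CT] J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Commun. Math. Phys. 34 (1973).

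[ETV] A. Elgart, M. Tautenhahn, I. Veselić, *Anderson localization for a class of models with a sign-indefinite single-site potential via fractional moment method*, arXiv:1011.5648.

[FW] M. Fauser, S. Warzel, *Multiparticle localization for disordered systems on continuous space via the fractional moment method*, Rev. Math. Phys. 27 (2015); arXiv:1402.5832.

[GK] F. Germinet, A. Klein, *A characterization of the Anderson metal-insulator transport transition*, Duke Math. J. 124 (2004).

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KN] A. Klein, S. Nguyen, *Bootstrap multiscale analysis and localization for multi-particle continuous Anderson Hamiltonians*, arXiv:1311.4220.

[ST] A. Seelmann, M. Täufer, *Band edge localization beyond regular Floquet eigenvalues*, Ann. Henri Poincaré 21 (2020).

[Si] B. Simon, *Functional Integration and Quantum Physics*, Academic Press, 1979.

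[SS] P. Stollmann, G. Stolz, *Lower bounds for Dirichlet Laplacians and uncertainty principles*, arXiv:1808.04202.

[We] F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981).
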